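\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\Re}{\operatorname{Re}}

\title[Wave equation on homogeneous Hadamard manifolds]
{The wave equation on homogeneous Hadamard manifolds}
\author{Claude}
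\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global Strichartz estimates for the shifted wave equation on every homogeneous Hadamard manifold without Euclidean factor, for all exponents $2<p,q<\infty$ and with the same loss of derivatives as in short time. In negative curvature we also obtain the dispersive estimates known on Damek--Ricci spaces. No spherical analysis is used. It follows that the nonlinear wave equation has no Strauss exponent on these manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to find out on which homogeneous spaces of nonpositive curvature waves disperse as they do on hyperbolic spaces, and to draw the consequences for nonlinear Cauchy problems.

Consider first the equation $\partial_t^2u-\Delta u=F$ on $\R^n$. The Strichartz estimates of \cite{GV} and \cite{KT} bound its solutions in $L^p(\R;L^q)$ under the necessary condition
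\begin{equation}\label{euclid}\textstyle
\frac2p+\frac{n-1}q\le\frac{n-1}2\,.
\end{equation}
This limited decay has a nonlinear counterpart. When $F=|u|^\gamma$, small data give rise to global solutions if $\gamma$ exceeds the Strauss exponent $\gamma_0(n)>1$ (see \cite{GLS}, \cite{Ta}), but may blow up if $1<\gamma<\gamma_0(n)$ \cite{Si}.

Both restrictions disappear on real hyperbolic spaces \cite{Ta}, \cite{APV1}, \cite{AP2}. Anker, Pierfelice and Vallarino \cite{APV2} showed that the same happens on Damek--Ricci spaces, most of which are not symmetric. Symmetric spaces of higher rank were treated by Anker and Zhang \cite{AZ}; see \cite{KS} for the shifted equation and \cite{AP1}, \cite{IS}, \cite{AMPVZ} for the Schr\"odinger equation. All these works rely on explicit radial analysis. In variable curvature, global estimates are available on nontrapping asymptotically hyperbolic manifolds \cite{SSWZ}, \cite{DW}, while on general nonpositively curved manifolds of bounded geometry lossless estimates are known on logarithmic time scales \cite{HSTZ}. Sire, Sogge and Wang \cite{SSW} proved global existence for small data when the spatial operator has a spectral gap, and raised the question of the shifted equation in variable curvature.

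Here $S$ is an arbitrary \emph{homogeneous Hadamard manifold} without Euclidean factor, of dimension $n\ge2$. This class contains the symmetric spaces of noncompact type, the Damek--Ricci spaces and all homogeneous manifolds of negative curvature. It is much larger than the class of spaces with a spherical transform. For instance the metrics
$$\textstyle
ds^2+\sum_{i=1}^{n-1}e^{2c_is}\,dh_i^2\qquad(c_i>0)
$$
are neither harmonic nor asymptotically hyperbolic, unless all $c_i$ coincide. The $L^2$ spectrum of $-\Delta$ on $S$ is a half line $[\,|\rho|^2,+\infty)$. We fix $m\ge0$, we set
$$
D=(-\Delta-|\rho|^2+m^2)^{1/2},\qquad\tD=(1-\Delta)^{1/2},
$$
and we study the Cauchy problem
\begin{equation}\label{wave}
\begin{cases}
\;\partial_t^2u(t,x)+D_x^2\,u(t,x)=F(t,x)\,,\\
\;u(0,x)=f(x)\,,\quad\partial_tu(0,x)=g(x)\,.
\end{cases}
\end{equation}
The case $m=0$ is the \emph{shifted} wave equation, which has no spectral gap. The case $m=|\rho|$ is the ordinary wave equation.

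Our main result (Theorems \ref{main} and \ref{inhom}) says that, when $F=0$,
\begin{equation}\label{intro}
\|u\|_{L^p(\R;L^q)}\lesssim\|D\tD^{\sigma-1}f\|_{L^2}+\|\tD^{\sigma-1}g\|_{L^2}
\end{equation}
for \emph{all} $2<p,q<\infty$ and all $\sigma$ at least equal to
\begin{equation}\label{sigma}\textstyle
\sigma(p,q)=\max\bigl\{\frac{n+1}2\bigl(\frac12-\frac1q\bigr),\;n\bigl(\frac12-\frac1q\bigr)-\frac1p\bigr\}\,.
\end{equation}
This is the loss already imposed on bounded time intervals by the Knapp and scaling examples. The statement fails as soon as there is a Euclidean factor (Remark \ref{flat}), so that it characterizes our class among homogeneous Hadamard manifolds. The Schr\"odinger equation is covered as well (Theorem \ref{schr}). When the algebraic rank of $S$ is one, in particular in negative curvature, we obtain moreover the dispersive estimates of \cite{APV2} with the same exponents (Theorem \ref{disp}), and \eqref{intro} for the shifted equation with $p=2$. In higher rank we obtain neither the endpoint $p=2$ nor decay for individual times; on symmetric spaces these are provided by \cite{AZ} for $m>0$.

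In Section \ref{GWP} we deduce global well--posedness for small data and every power $1<\gamma\le1+\frac4{n-1}$. This answers the question of \cite{SSW} for homogeneous manifolds. In the defocusing case the data may be arbitrarily large.

Let us describe the method. In horospherical coordinates, \eqref{wave} becomes a Euclidean wave equation on a vector space $\fa$, with an operator valued potential which decreases in some direction. Ballmann, Mukherjee and Polymerakis \cite{BMP}, following Xavier \cite{Xa}, used this monotonicity to prove that the spectrum is absolutely continuous. We turn it into quantitative estimates, which hold down to the bottom of the spectrum. Together with the Hadamard parametrix \cite{Be} and with the gluing of logarithmic time intervals introduced by Burq, Guillarmou and Hassell \cite{BGH} (see also \cite{HSTZ}), they control the solution over any cube of $\fa$ of logarithmic size. The remaining difficulty is to sum over the cubes. It is overcome by a substitute for the decay of spherical functions (Theorem \ref{far}): an invariant kernel which is square integrable and smooth in \emph{both} variables decays exponentially along $\fa$.

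\section{Homogeneous Hadamard manifolds}

This section recalls the structure of $S$ and derives two simple lemmas from it. Constants $c,C>0$ may depend on $S$, on $m$ and on the exponents at hand. We write $\|\cdot\|_q$ and $\|\cdot\|_{q\to\tilde q}$ for Lebesgue norms and operator norms on $S$, and $L^pL^q$ for $L^p(\R;L^q(S))$.

The following description goes back to Heintze \cite{He} and to Azencott and Wilson \cite{AW}. We quote it from \cite[Section 5]{BMP}, which follows \cite{Wo}.

\begin{prop}\label{structure}
The manifold $S$ is isometric to a simply connected solvable Lie group $N\rtimes A$ with a left invariant metric. The Lie algebra of $N$ is the nilpotent ideal $\fn=[\mathfrak s,\mathfrak s]$, and the Lie algebra $\fa=\fn^\perp$ of $A$ is abelian. There are an orthogonal $\ad\fa$--invariant decomposition $\fn=\bigoplus_j\fn_j$, linear forms $\alpha_j$ which span $\fa^*$, and positive definite operators $B_j$ on $\fn_j$, such that the symmetric part of $\ad Y|_\fn$ is
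$$\textstyle
B_Y=\bigoplus_j\alpha_j(Y)\,B_j\qquad\forall\,Y\in\fa\,.
$$
Moreover there is a unit vector $Z\in\fa$ with $\alpha_j(Z)>0$ for all $j$.
\end{prop}

We call $\ell=\dim\fa$ the algebraic rank. It is equal to $1$ in negative curvature and for Damek--Ricci spaces. We shall use two consequences of Proposition \ref{structure}. Firstly,
\begin{equation}\label{BZ}
B_Z\ge\kappa\quad\text{for some }\kappa>0\,.
\end{equation}
Secondly, for every $Y\in\fa$,
\begin{equation}\label{eigen}
\ad Y|_\fn\text{ has an eigenvalue whose real part has modulus }\ge c\,|Y|\,.
\end{equation}

Write $x=h\exp(-a)$ with $h\in N$ and $a=a(x)\in\fa$. Then $a(xy)=a(x)+a(y)$, the metric is $|da|^2+|e^{\ad a}h^{-1}dh|^2$, and the Riemannian measure is
$$
dx=e^{2\rho(a)}\,dh\,da\,,\qquad2\rho(a)=\tr\ad a\,.
$$
In particular $x\mapsto a(x)$ is $1$--Lipschitz and $\rho(Z)>0$. Let $(X_i)$ be an orthonormal basis of $\fn$, viewed as left invariant vector fields on $S$, and let $\nabla_\fn=(X_i)$. On the slice $N\times\{a\}$, $X_i$ coincides with the left invariant field $e^{-\ad a}X_i$ of $N$. Set
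$$\textstyle
L_a=-\sum_i(e^{-\ad a}X_i)^2,\qquad\cQ_a(w)=\langle L_aw,w\rangle_{L^2(N)}\,.
$$
The unitary map $f\mapsto v=e^{\rho(a)}f$ from $L^2(S)$ onto $L^2(dh\,da)$ transforms $D^2$ into $-\Delta_\fa+L_a+m^2$. Hence
\begin{equation}\label{form}
\|Df\|_2^2=\iint|\nabla_\fa v|^2\,dh\,da+\|\nabla_\fn f\|_2^2+m^2\|f\|_2^2\,.
\end{equation}
By \cite[Theorem 1.1]{BMP}, $|\rho|^2$ is indeed the bottom of the spectrum of $-\Delta$. Differentiating $e^{-\ad a}$ in a direction $Y\in\fa$ gives
\begin{equation}\label{monotone}
(\partial_Y\cQ_a)(w)=-2\int_N\langle B_Y\nabla_\fn w,\nabla_\fn w\rangle\,dh\,.
\end{equation}

Let $\Theta(x,y)$ denote the Jacobian of $\exp_y$ at $\exp_y^{-1}x$.

\begin{lemma}\label{volume}
We have $\Theta(x,y)\gtrsim e^{c\,d(x,y)}$.
\end{lemma}

\begin{proof}
For $Y\in\fa$, the function $\varphi_Y=\langle Y,a(\cdot)\rangle$ has gradient $\partial_Y$ and Hessian $B_Y$ (extended by $0$ on $\fa$). By Bochner's formula, $\Ric(\partial_Y,\partial_Y)=-\tr B_Y^2$, which is negative if $Y\ne0$. Thus the nonnegative left invariant quadratic forms $-\Ric$ and $\Hess\varphi_Z$ have no common zero, and their sum is $\ge c$ on unit vectors. The integral of $\Hess\varphi_Z$ along a unit speed geodesic is at most $2$. Hence the integral of $-\Ric$ over a segment of length $T$ is at least $cT-2$.

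Let $r=d(\cdot,y)$. By comparison, $0\le\Hess r\le C$ when $r\ge1$. There the Riccati equation gives
$$
-\Ric(\partial_r,\partial_r)=\partial_r\Delta r+|\Hess r|^2\le\partial_r\Delta r+C\,\Delta r\,.
$$
We integrate along a ray, and use $\Delta r=\partial_r\log(r^{n-1}\Theta)$ and $\Theta\ge1$.
\end{proof}

The operators $\ad Y$, $Y\in\fa$, commute and preserve the center of $\fn$, so they have a common eigenvector in its complexification. This yields a central subspace $\fz\subset\fn$ of dimension $1$ or $2$, with a basis $(Y_i)$ in which $e^{\ad a}$ is the product of a rotation and of a scalar $e^{\beta(a)}$. Here $\beta\in\fa^*$ and $\beta(Z)>0$. Viewing the $Y_i$ as left invariant fields on $S$, we set
$$\textstyle
\Lambda=\bigl(-\sum_iY_i^2\bigr)^{1/2}.
$$
This operator is injective and commutes with functions of $a$. On each slice, the $L^2$ norm of $\Lambda f$ is dominated by that of $\nabla_\fn f$. Since $\fz$ is central in $\fn$,
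\begin{equation}\label{Lambda}
\Lambda=e^{-\beta(a)}\Lambda_0\,,
\end{equation}
where $\Lambda_0$ is defined in the same way from the generators of the \emph{left} translations by $\exp\fz$. These are isometries, so that $\Lambda_0$ commutes with $D$.

\begin{lemma}\label{bernstein}
If $f$ is supported in a ball of radius $1$ and $0<\eta\le1$, then $\|\one_{[0,\eta]}(\Lambda)f\|_2\lesssim\eta^{1/2}\|f\|_2$.
\end{lemma}

\begin{proof}
On each coset $x\exp\fz\simeq\fz$, $\Lambda$ acts as the square root of the Euclidean Laplacian, and the support of $f$ has uniformly bounded diameter. By Cauchy--Schwarz, the Fourier transform of $f$ on this coset is bounded pointwise by a multiple of its $L^2$ norm. Apply Plancherel's theorem and integrate over the cosets.
\end{proof}

\section{Sobolev spaces and energy estimates}

Let $H_q^\sigma=\tD^{-\sigma}L^q(S)$, and let $\cH^\sigma$ be the completion of $C_c^\infty(S)^2$ for the norm
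$$
\|(f,g)\|_{\cH^\sigma}^2=\|D\tD^{\sigma-1}f\|_2^2+\|\tD^{\sigma-1}g\|_2^2\,,
$$
which is conserved by \eqref{wave} when $F=0$. Notice that $D$ is injective, by \eqref{form}. When $m=0$, $\cH^\sigma$ contains the space $H^{\sigma-\frac12,\frac12}\times H^{\sigma-\frac12,-\frac12}$ used in \cite{APV2}.

We need three classical tools. Firstly, since $S$ has bounded geometry, Sobolev's embedding gives, for $2\le q\le\infty$,
\begin{equation}\label{sobolev}
\|G(D)\|_{2\to q}+\|\nabla G(D)\|_{2\to\infty}\lesssim\sup\nolimits_{\mu\ge0}(1+\mu)^{2n}|G(\mu)|\,.
\end{equation}
Secondly, let $Q_s=-s\Delta e^{s\Delta}$. Stein's Littlewood--Paley theorem for symmetric diffusion semigroups \cite[Chapter IV]{St} and Minkowski's inequality give, for $2\le q<\infty$,
\begin{equation}\label{LP}
\|f\|_q^2\lesssim\int_0^\infty\|Q_sf\|_q^2\,\frac{ds}s\,,\qquad
\int_0^\infty\|Q_sf\|_{q'}^2\,\frac{ds}s\lesssim\|f\|_{q'}^2\,.
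\end{equation}
Thirdly, by Kato's theorem \cite[Theorem XIII.25]{RS}, if $H$ is self--adjoint and $B$ is bounded, then
\begin{equation}\label{kato}
\int_\R\|Be^{itH}f\|^2\,dt\lesssim\sup_I\frac{\|B\,\one_I(H)\|^2}{|I|}\;\|f\|^2.
\end{equation}
By subadditivity, it is enough to consider intervals $I$ of length $\le1$.

We fix an even real function $\psi$ with $\widehat\psi\in C_c^\infty(-1,1)$ and $\psi\ge\frac12$ on $[0,4]$, and we set $\psi_\lambda=\psi(D/\lambda)$ for $\lambda\ge1$. By finite propagation speed, the kernel of $\psi_\lambda$ is supported in $\{d(x,y)\le1\}$. Hence \eqref{sobolev} and Lemma \ref{bernstein} yield
\begin{equation}\label{gain}
\|\psi_\lambda\one_{[0,\eta]}(\Lambda)\|_{2\to\infty}\lesssim\lambda^{2n}\eta^{1/2}\qquad\forall\;0<\eta\le1\,.
\end{equation}

The estimates of this section come from the following Morawetz inequality. Double integrals are taken with respect to $dh\,da$, and $v=e^{\rho(a)}f$.

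\begin{lemma}\label{morawetz}
Let $\Psi\in C^\infty(\fa)$ be real, with bounded derivatives of all positive orders, and let $M\ge\|\nabla\Psi\|_\infty$. If $\mu\ge0$ and $f=\one_{[\mu,\mu+\varepsilon]}(D)f$, then
\begin{multline*}
\iint\bigl\{\Hess\Psi(\nabla_\fa v,\nabla_\fa\bar v)-\tfrac14(\Delta_\fa^2\Psi)\,|v|^2\bigr\}+M\|\nabla_\fn f\|_2^2\\
\le C\,\varepsilon\,\|Df\|_2\,\bigl\{M\|Df\|_2+\|(\Delta_\fa\Psi)f\|_2\bigr\}\,.
\end{multline*}
\end{lemma}

\begin{proof}
Let $V=\nabla\Psi+C_0MZ$. By \eqref{BZ}, we have $B_{V(a)}\ge M$ for all $a$ if $C_0=C_0(S)$ is large. The operator $\mathcal M=V\cdot\nabla_\fa+\frac12\Delta_\fa\Psi$ is skew--symmetric. Integration by parts and \eqref{monotone} give
\begin{multline}\label{identity}
\Re\bigl\langle(-\Delta_\fa+L_a+m^2-\mu^2)v,\mathcal Mv\bigr\rangle\\
=\iint\bigl\{\Hess\Psi(\nabla_\fa v,\nabla_\fa\bar v)-\tfrac14(\Delta_\fa^2\Psi)|v|^2+\langle B_V\nabla_\fn v,\nabla_\fn v\rangle\bigr\}
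\end{multline}
for $f\in C_c^\infty(S)$, hence for all $f$ in the domain of $\Delta$. On the left we use $\|(D^2-\mu^2)f\|_2\le2\varepsilon\|Df\|_2$, and we bound $\mathcal Mv$ by means of \eqref{form}.
\end{proof}

\subsection{Low frequencies}
Consider the weight $W=(1+\log_+\Lambda^{-1})^{-2}$.

\begin{prop}\label{smooth}
We have $\|Wf\|_2\lesssim\|Df\|_2$. If $f=\one_{[\mu,\mu+\varepsilon]}(D)f$, then
\begin{equation}\label{window}
\|Wf\|_2^2\lesssim\varepsilon\,\|Df\|_2^2\,.
\end{equation}
\end{prop}

\begin{proof}
The projections $\one_{[e^k,e^{k+1})}(\Lambda_0)$, $k\in\Z$, commute with $D$ and $W$. By orthogonality we may assume that $f$ lies in the range of one of them. Let $s=\beta(a)-k$, and let $\partial_s$ be the derivative along $\nabla\beta/|\beta|^2$. By \eqref{Lambda},
\begin{equation}\label{wall}
\iint e^{-2s}|v|^2\lesssim\|\nabla_\fn f\|_2^2\,,\qquad\|Wf\|_2^2\asymp\iint(1+s_+)^{-4}|v|^2.
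\end{equation}
Set $\zeta(s)=(1+s^2)^{-1}$. Expanding $\iint\zeta\,|\partial_sv-s\zeta v|^2\ge0$ gives the Hardy inequality
\begin{equation}\label{hardy}
\iint\zeta\,|\partial_sv|^2\ge\iint(2\zeta^2-3\zeta^3)\,|v|^2.
\end{equation}
Since $2\zeta^2-3\zeta^3+Ce^{-2s}\gtrsim(1+s_+)^{-4}$ for $C$ large, the first claim follows from \eqref{form} and \eqref{wall}.

Next apply Lemma \ref{morawetz} to $\Psi=|\beta|^{-4}\phi(s)$, where $\phi'=\arctan$. As $\zeta''=6\zeta^2-8\zeta^3$, \eqref{hardy} shows that the double integral in that lemma is
$$
\iint\bigl\{\zeta\,|\partial_sv|^2-\tfrac14\zeta''|v|^2\bigr\}\ge\iint\bigl(\tfrac12\zeta^2-\zeta^3\bigr)|v|^2.
$$
If $M$ is a large constant, the left hand side in Lemma \ref{morawetz} is therefore $\gtrsim\|Wf\|_2^2$, by \eqref{wall}. On the right hand side, $\|(\Delta_\fa\Psi)f\|_2\lesssim\|Wf\|_2\lesssim\|Df\|_2$.
\end{proof}

\begin{corollary}\label{low}
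Let $\lambda_0\ge1$, $2\le p\le\infty$ and $2<q\le\infty$. If $f=\one_{[0,\lambda_0]}(D)f$, then
$$
\|e^{itD}f\|_{L^pL^q}\lesssim_{\lambda_0}\|Df\|_2\,,\qquad\|e^{itD^2}f\|_{L^pL^q}\lesssim_{\lambda_0}\|f\|_2\,.
$$
\end{corollary}

\begin{proof}
Interpolating \eqref{gain} with the trivial $L^2$ bound, we get
$$
\|\psi_{\lambda_0}\one_{[0,\eta]}(\Lambda)\|_{2\to q}\lesssim\eta^{\frac12-\frac1q}.
$$
Summing over dyadic $\eta$, we see that $\psi_{\lambda_0}W^{-1}$ is bounded from $L^2$ to $L^q$. Writing $f=\psi_{\lambda_0}f_1$, we are reduced to estimating $We^{itD}f_1$ and $We^{itD^2}f_1$ in $L^pL^2$. For $p=\infty$ this is the first claim of Proposition \ref{smooth}. For $p=2$ we use \eqref{window} and \eqref{kato}, with $B=WD^{-1}$ and $H=D$ in the first case. In the second case we take $B=W\one_{[0,\lambda_0]}(D)$ and $H=D^2$, and note that $\varepsilon(\mu+\varepsilon)\le(\mu+\varepsilon)^2-\mu^2$. H\"older's inequality gives the other values of $p$.
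\end{proof}

In particular the completion $\cH^\sigma$ is a space of distributions.

\subsection{High frequencies}

\begin{prop}\label{LED}
There is $\lambda_1\ge1$ with the following property. Let $R\ge1$, $a_0\in\fa$ and $\omega=(1+|a-a_0|^2/R^2)^{-3/2}$. If $\lambda\ge\lambda_1$ and $f=\one_{[\lambda,2\lambda)}(D)f$, then
$$
\int_\R\|\omega^{1/2}e^{itD}f\|_2^2\,dt\lesssim R\,\|f\|_2^2\,,\qquad
\int_\R\|\omega^{1/2}e^{itD^2}f\|_2^2\,dt\lesssim\frac R\lambda\,\|f\|_2^2\,.
$$
\end{prop}

\begin{proof}
By \eqref{kato}, it suffices to prove that $\iint\omega|v|^2\lesssim R\varepsilon$ when $\|f\|_2=1$, $f=\one_{[\mu,\mu+\varepsilon]}(D)f$, $\mu\ge\lambda_1$ and $\varepsilon\le1$. The function $\Psi=(R^2+|a-a_0|^2)^{1/2}$ satisfies $|\nabla\Psi|\le1$, $\Hess\Psi\ge\omega/R$, $|\Delta_\fa\Psi|\lesssim1$ and $|\Delta_\fa^2\Psi|\lesssim\omega/R^3$. Lemma \ref{morawetz} with $M=1$ gives
$$
\iint\omega\,\bigl\{|\nabla_\fa v|^2+|\nabla_\fn v|^2\bigr\}\lesssim R\,\varepsilon\mu^2+\iint\omega|v|^2.
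$$
Pairing $(D^2-\mu^2)f$ with $\omega f$ and using $|\Delta_\fa\omega|\lesssim\omega$, we also get
$$
\mu^2\iint\omega|v|^2\le\iint\omega\,\bigl\{|\nabla_\fa v|^2+|\nabla_\fn v|^2+C|v|^2\bigr\}+C\varepsilon\mu\,.
$$
We combine these inequalities and absorb the zero order terms, which is possible if $\lambda_1$ is large.
\end{proof}

\section{Kernel estimates}

\subsection{Decay along $\fa$}
The next result requires no regularity of the multiplier. It is therefore uniform in time when applied to propagators.

\begin{theorem}\label{far}
Let $\lambda\ge1$, and let $G$ be a Borel function supported in $[0,2\lambda]$ with $|G|\le1$. Then the kernel of $G(D)$ satisfies
$$
|k(x,y)|\lesssim\lambda^{4n}\,e^{-c\,|a(x)-a(y)|}.
$$
\end{theorem}

\begin{proof}
The kernel is invariant under left translations. It is symmetric because $\Delta$ is real. By \eqref{sobolev}, some number $M=C\lambda^{4n}$ bounds $|k|$, the Lipschitz constants of $k$ in each variable, and $\|k(\cdot,e)\|_2$. We may assume that $y=e$. Write $|k(x,e)|=\varepsilon M$, with $0\le\varepsilon\le1$.

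By Lie's theorem, $\Ad x$ and $e^{-\ad a(x)}$ have the same eigenvalues on $\fn$. Since $k(x,e)=k(x^{-1},e)$, we may assume by \eqref{eigen} that $\Ad x^{-1}$ has an eigenvalue of modulus $\ge e^{c|a(x)|}$ on $\fn$. Thus there is a unit vector $Y\in\fn$ such that $X=\Ad(x^{-1})Y$ has length $\ge e^{c|a(x)|}$. Now
$$
k(x\exp tX,e)=k(\exp(tY)\,x,e)=k(x,\exp(-tY))\,.
$$
Hence $|k(\cdot,e)|\ge\varepsilon M/2$ on the ball of radius $\varepsilon/4$ around $x\exp tX$, for every $0\le t\le\varepsilon/4$.

The map $\exp:\fn\to S$ is proper. So there is $C_1$ such that $d(e,\exp X')\ge1$ whenever $X'\in\fn$ and $|X'|\ge C_1$. Letting $t$ run through the multiples of $C_1/|X|$, we obtain at least $\varepsilon|X|/(4C_1)$ disjoint balls as above. Therefore
$$
M^2\ge\|k(\cdot,e)\|_2^2\gtrsim\varepsilon|X|\cdot\varepsilon^n\cdot\varepsilon^2M^2,
$$
that is $\varepsilon\lesssim|X|^{-1/(n+3)}$.
\end{proof}

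\subsection{Estimates up to polynomial times}
From now on, $b$ denotes a smooth function supported in $[\frac12,4]$. Constants depend on finitely many derivatives of $b$.

\begin{theorem}\label{parametrix}
For every $K\ge0$ there is $0<\delta<1$ such that the following hold for all $\lambda\ge1$.
\begin{itemize}
\item[(i)] If $|t|\le\lambda^\delta$, then
\begin{equation}\label{decay}
\|b(D/\lambda)\,e^{itD}\|_{1\to\infty}\lesssim\lambda^n\,(1+\lambda|t|)^{-\frac{n-1}2}\,(1+|t|)^{-K}.
\end{equation}
\item[(ii)] If $0<|t|\le\lambda^{\delta-1}$, then $\|b(D/\lambda)\,e^{itD^2}\|_{1\to\infty}\lesssim|t|^{-n/2}$.
\end{itemize}
\end{theorem}

This follows from Lemma \ref{volume} and from the Hadamard parametrix. The proof is given in Appendix A.

\subsection{Large time estimate in rank one}

\begin{theorem}\label{rankone}
Assume that $\ell=1$ and $m=0$. Then, for $\lambda\ge1$ and $t\in\R$,
$$\textstyle
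\bigl\|\,\psi_\lambda^2\,\frac{\sin tD}D\,\bigr\|_{1\to\infty}\lesssim\lambda^{4n}\,e^{-c|t|}.
$$
\end{theorem}

\begin{proof}
Write $a=sZ$. By invariance and symmetry, it suffices to bound the kernel at points $(x,e)$ with $s(x)\ge0$, and for $t\ge0$. There it is equal to $\psi_\lambda u(t)(x)$, where $u(t)=\frac{\sin tD}D\psi_\lambda\delta_e$. The solution $u$ is smooth and compactly supported at each time. Its initial velocity is supported in the unit ball, with $L^2$ norm $\lesssim\lambda^{2n}$. Hence $\|u(t)\|_2\lesssim\lambda^{2n}t$.

Let $v=e^{\rho(a)}u$ and $w=(\partial_t+\partial_s)v$, so that $(\partial_t-\partial_s)w=-L_av$. We pair this equation in $L^2(N)$ with $e^{\kappa(t+s)}w$, a multiplier in the spirit of \cite{DR}. This gives
\begin{multline*}
(\partial_t-\partial_s)\bigl\{e^{\kappa(t+s)}\|w\|_{L^2(N)}^2\bigr\}+(\partial_t+\partial_s)\bigl\{e^{\kappa(t+s)}\cQ_a(v)\bigr\}\\
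=e^{\kappa(t+s)}\bigl\{2\kappa\,\cQ_a(v)+(\partial_Z\cQ_a)(v)\bigr\}\,.
\end{multline*}
The right hand side is $\le0$, by \eqref{BZ} and \eqref{monotone}. Integrating in $s$ and $t$, we get $\int e^{\kappa(t+s)}\cQ_a(v)\,ds\lesssim\lambda^{4n}$. Thus $u_+=\one_{\{s\ge-1\}}u(t)$ satisfies
$$
\|\Lambda u_+\|_2\lesssim\lambda^{2n}e^{-\kappa t/2}.
$$
Since $s(x)\ge0$, we have $\psi_\lambda u(t)(x)=\psi_\lambda u_+(x)$. We split $u_+$ according to $\Lambda\le\eta$ and $\Lambda>\eta$. By \eqref{gain} and \eqref{sobolev},
$$
|\psi_\lambda u_+(x)|\lesssim\lambda^{4n}\bigl\{\eta^{1/2}\,t+\eta^{-1}e^{-\kappa t/2}\bigr\}\,.
$$
We conclude by choosing $\eta=e^{-\kappa t/3}$.
\end{proof}

\section{Dispersive estimates}

In this section $\ell=1$ and $m=0$. The following theorem extends \cite[Theorems 5.2 and 5.3]{APV2} to all homogeneous manifolds of negative curvature. The operator in the statement is first defined as a form on $L^2\cap L^{q'}$, by the spectral theorem.

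\begin{theorem}\label{disp}
Let $2<q<\infty$, $0\le\tau<3$ and $\sigma\ge(n+1)(\frac12-\frac1q)$. Then
$$
\|D^{-\tau}\tD^{\tau-\sigma}e^{itD}\|_{q'\to q}\lesssim
\begin{cases}
\;|t|^{-(n-1)(\frac12-\frac1q)}&\text{if }0<|t|\le1\,,\\
\;|t|^{\tau-3}&\text{if }|t|\ge1\,.
\end{cases}
$$
Moreover \eqref{decay} holds for all $t\in\R$.
\end{theorem}

\begin{proof}
\emph{Step 1: the spectral density.} Let $\Sigma_\lambda(t)=\psi_\lambda^2\frac{\sin tD}D$. Interpolating Theorem \ref{rankone} with $\|\Sigma_\lambda(t)\|_{2\to2}\lesssim|t|$, we get $\|\Sigma_\lambda(t)\|_{q'\to q}\lesssim\lambda^{4n}e^{-c|t|}$ for every $2<q\le\infty$. By Fourier inversion, the spectral measure of $D$ has a density $E'(\mu)$, given by
$$
\psi(\mu/\lambda)^2\,E'(\mu)=\frac{2\mu}\pi\int_0^\infty\sin(t\mu)\,\Sigma_\lambda(t)\,dt\,.
$$
Thus $\mu^{-2}E'(\mu)$ is smooth on $[0,\infty)$, with values in the bounded operators from $L^{q'}$ to $L^q$. Moreover each derivative of $E'$ is $O(\lambda^{4n+1})$ on $[0,4\lambda]$.

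\emph{Step 2: low frequencies.} Let $\chi_0$ be a smooth cut--off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By Step 1,
$$
\chi_0(D)\,D^{-\tau}\tD^{\tau-\sigma}e^{itD}=\int_0^\infty e^{it\mu}\mu^{2-\tau}\Phi(\mu)\,d\mu\,,
$$
where $\Phi$ is smooth with compact support. This integral is $O((1+|t|)^{\tau-3})$, as one sees by splitting it smoothly at $\mu=(1+|t|)^{-1}$ and integrating by parts.

\emph{Step 3: high frequencies.} Repeated integration by parts gives, by Step 1,
$$
\|b(D/\lambda)e^{itD}\|_{1\to\infty}\lesssim\lambda^{4n+2}|t|^{-K'}\qquad\text{for every }K'.
$$
If $K'$ is large, this implies \eqref{decay} for $|t|\ge\lambda^\delta$. By Theorem \ref{parametrix}, \eqref{decay} therefore holds for all $t$. Interpolating with the $L^2$ bound and taking $K$ large, we obtain
$$
\|b(D/\lambda)e^{itD}\|_{q'\to q}\lesssim\lambda^\sigma\phi(t)\,,\qquad\phi(t)=|t|^{-(n-1)(\frac12-\frac1q)}(1+|t|)^{-3}.
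$$
Let $T=(1-\chi_0(D))D^{-\tau}\tD^{\tau-\sigma}e^{itD}$. A smooth dyadic partition of unity gives
$$
TQ_s=\sum\nolimits_{\lambda=1,2,4,\dots}\min\{s\lambda^2,(s\lambda^2)^{-1}\}\,\lambda^{-\sigma}\,b_{\lambda,s}(D/\lambda)\,e^{itD},
$$
where the derivatives of $b_{\lambda,s}$ are bounded uniformly in $\lambda$ and $s$. Hence $\|TQ_s\|_{q'\to q}\lesssim\phi(t)$ for all $s>0$. Finally $\langle Tf,g\rangle$ is a constant multiple of $\int_0^\infty\langle TQ_s(Q_sf),Q_sg\rangle\frac{ds}s$, so that \eqref{LP} yields $\|T\|_{q'\to q}\lesssim\phi(t)$.
\end{proof}

\section{Strichartz estimates}

We return to arbitrary $\ell\ge1$ and $m\ge0$. Recall that $\sigma(p,q)$ was defined in \eqref{sigma}.

\begin{theorem}\label{main}
Let $2<p,q<\infty$ and $\sigma\ge\sigma(p,q)$. Then
$$
\|e^{itD}f\|_{L^p(\R;L^q(S))}\lesssim\|D\tD^{\sigma-1}f\|_{L^2(S)}\,.
$$
\end{theorem}

\begin{proof}
We may assume that $\sigma=\sigma(p,q)$. By Corollary \ref{low}, we need only consider frequencies above a large constant $\lambda_0$. For $\lambda\ge\lambda_0$, set
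$$
Uf(t)=e^{itD}\one_{[\lambda,2\lambda)}(D)f\,,\qquad T=(\log\lambda)^2.
$$
For $j\in\Z^\ell$, let $\chi_j$ be the indicator function of $\{x:a(x)\in T(j+[0,1)^\ell)\}$, in orthonormal coordinates on $\fa$. We write $|j|$ for the sup norm on $\Z^\ell$. Fix a real function $b$ equal to $1$ on $[1,2]$.

\smallskip
\emph{Step 1: one time interval.} Let $\theta=\frac12-\frac1q$. Interpolating Theorem \ref{parametrix}.i with the $L^2$ bound, we get, for $|t|\le2T$,
$$
\|b^2(D/\lambda)e^{itD}\|_{q'\to q}\lesssim\lambda^{2n\theta}(1+\lambda|t|)^{-(n-1)\theta}(1+|t|)^{-1}\lesssim\lambda^{2\sigma}|t|^{-2/p}.
$$
The last inequality is checked by distinguishing whether $(n-1)\theta\ge\frac2p$ or not. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality yield
\begin{equation}\label{step1}
\|b(D/\lambda)e^{itD}f\|_{L^p([-T,T];L^q)}\lesssim\lambda^\sigma\|f\|_2\,.
\end{equation}

\emph{Step 2: one cube, all times.} We claim that
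\begin{equation}\label{step2}
\|\chi_jU\|_{L^2\to L^pL^q}\lesssim\lambda^\sigma\qquad\text{uniformly in }j\,.
\end{equation}
Let $|t|\le T$ and $G(\mu)=b(|\mu|/\lambda)e^{it|\mu|}$, so that $G(D)=\frac1{2\pi}\int\widehat G(s)\cos(sD)\,ds$. For $|s|\ge16T$, $\widehat G$ and its derivatives are $O((\lambda|s|)^{-K})$ for every $K$. If $|j-k|\ge100$, the supports of $\chi_j$ and $\chi_k$ lie at distance at least $d=T|j-k|/2$. By finite propagation speed, $\chi_jG(D)\chi_k$ is unchanged if $\widehat G$ is smoothly cut off to $|s|\ge d/2$. Hence \eqref{sobolev} gives
\begin{equation}\label{tail}
\|\chi_jG(D)\chi_k\|_{2\to q}\lesssim(\lambda|j-k|)^{-K}\qquad\text{for every }K\,.
\end{equation}
Let $u=Uf$, let $J$ be an interval of length $T$, and let $t_0\in J$. Write
$$\textstyle
u(t)=\sum_kb(D/\lambda)\,e^{i(t-t_0)D}\chi_ku(t_0)\,.
$$
We use \eqref{step1} when $|j-k|<100$, and \eqref{tail} otherwise. With $\omega_j=(1+|a/T-j|^2)^{-3/2}$, we get
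$$
\|\chi_ju\|_{L^p(J;L^q)}\lesssim\lambda^\sigma\sum\nolimits_k(1+|j-k|)^{-\ell-2}\|\chi_ku(t_0)\|_2\lesssim\lambda^\sigma\|\omega_j^{1/2}u(t_0)\|_2\,.
$$
We square this inequality, average it over $t_0\in J$, and sum over a partition of $\R$ into such intervals. Since $p\ge2$,
$$
\|\chi_ju\|_{L^pL^q}^2\lesssim\frac{\lambda^{2\sigma}}T\int_\R\|\omega_j^{1/2}u(t)\|_2^2\,dt\,.
$$
Now \eqref{step2} follows from Proposition \ref{LED} with $R=T$.

\smallskip
\emph{Step 3: summation over the cubes.} We claim that, for all $j$ and $k$,
\begin{equation}\label{step3}
\|\chi_jUU^*\chi_k\|_{L^{p'}L^{q'}\to L^pL^q}\lesssim\lambda^{2\sigma}e^{-|j-k|}.
\end{equation}
If $|j-k|\le1$, this follows from \eqref{step2}. Assume that $|j-k|\ge2$. Choose $\varepsilon>0$ so small that $p_0=(1-\varepsilon)p$ and $q_0=(1-\varepsilon)q$ are still $>2$. On one hand, \eqref{step2} for the couple $(p_0,q_0)$ gives
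$$
\|\chi_jUU^*\chi_k\|_{L^{p_0'}L^{q_0'}\to L^{p_0}L^{q_0}}\lesssim\lambda^{n}.
$$
On the other hand, the space--time kernel of $UU^*$ is the kernel of $\one_{[\lambda,2\lambda)}(D)\,e^{i(t-s)D}$. Theorem \ref{far} therefore gives
$$
\|\chi_jUU^*\chi_k\|_{L^1L^1\to L^\infty L^\infty}\lesssim\lambda^{4n}e^{-cT|j-k|}.
$$
By interpolation, the left hand side of \eqref{step3} is $\lesssim\lambda^{4n}e^{-c\varepsilon T|j-k|}$. As $T=(\log\lambda)^2$, this is $\lesssim e^{-|j-k|}$ if $\lambda_0$ is large.

Let $F$ be bounded with compact support in $\R\times S$. By \eqref{step3} and Schur's test,
$$
\|U^*F\|_2^2\lesssim\lambda^{2\sigma}\sum\nolimits_j\|\chi_jF\|_{L^{p'}L^{q'}}^2\le\lambda^{2\sigma}\|F\|_{L^{p'}L^{q'}}^2\,,
$$
where the last inequality holds because $p',q'\le2$. Hence $\|U\|_{L^2\to L^pL^q}\lesssim\lambda^\sigma$.

\smallskip
\emph{Step 4: summation over the frequencies.} Let $f=\sum_\lambda f_\lambda$, where $f_\lambda=\one_{[\lambda,2\lambda)}(D)f$ and $\lambda=\lambda_0,2\lambda_0,4\lambda_0,\dots$ By \eqref{LP}, Minkowski's inequality and Step 3,
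\begin{align*}
\|e^{itD}f\|_{L^pL^q}^2
&\lesssim\int_0^\infty\Bigl(\sum\nolimits_\lambda\min\{s\lambda^2,(s\lambda^2)^{-1}\}\,\lambda^\sigma\|f_\lambda\|_2\Bigr)^2\frac{ds}s\\
&\lesssim\sum\nolimits_\lambda\lambda^{2\sigma}\|f_\lambda\|_2^2\asymp\|D\tD^{\sigma-1}f\|_2^2\,.\qedhere
\end{align*}
\end{proof}

We turn to the inhomogeneous problem \eqref{wave}. By a solution we mean the function
$$\textstyle
u(t)=(\cos tD)f+\frac{\sin tD}Dg+\int_0^t\frac{\sin(t-s)D}DF(s)\,ds\,.
$$
We say that $u$ \emph{scatters} in $\cH^\sigma$ if there are solutions $u_\pm$ of the free equation such that $(u-u_\pm,\partial_tu-\partial_tu_\pm)\to0$ in $\cH^\sigma$ as $t\to\pm\infty$.

\begin{theorem}\label{inhom}
Let $2<p,q,\tilde p,\tilde q<\infty$, $\sigma\ge\sigma(p,q)$ and $\tilde\sigma\ge\sigma(\tilde p,\tilde q)$. Then the solution of \eqref{wave} satisfies
$$
\|u\|_{L^pL^q}+\sup_{t\in\R}\|(u,\partial_tu)\|_{\cH^\sigma}\lesssim\|(f,g)\|_{\cH^\sigma}+\|F\|_{L^{\tilde p'}(\R;H_{\tilde q'}^{\sigma+\tilde\sigma-1})}\,.
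$$
If the right hand side is finite, then $(u,\partial_tu)\in C(\R;\cH^\sigma)$ and $u$ scatters in $\cH^\sigma$.
\end{theorem}

\begin{proof}
The case $F=0$ follows from Theorem \ref{main}. For an interval $I$, let $F_I^\pm=\int_Ie^{\pm isD}F(s)\,ds$. Since $D\lesssim\tD$, the dual of Theorem \ref{main} gives
$$
\|\tD^{\sigma-1}F_I^\pm\|_2\lesssim\|D^{-1}\tD^\sigma F_I^\pm\|_2\lesssim\|F\|_{L^{\tilde p'}(I;H_{\tilde q'}^{\sigma+\tilde\sigma-1})}\,.
$$
This proves the bound in $\cH^\sigma$, the continuity and the scattering. Combined with Theorem \ref{main}, it also bounds $\int_0^\infty\frac{\sin(t-s)D}DF(s)\,ds$ in $L^pL^q$. As $\tilde p'<p$, the Christ--Kiselev lemma \cite{CK} allows us to restrict the integral to $s<t$. Negative times are handled in the same way.
\end{proof}

\begin{theorem}\label{schr}
Let $2<p,q<\infty$ with $\frac2p+\frac nq\ge\frac n2$. Then $\|e^{it\Delta}f\|_{L^pL^q}\lesssim\|f\|_2$.
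\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{main} for $e^{itD^2}$, with $\sigma=0$ and with time intervals of length $T/\lambda$. Low frequencies are covered by Corollary \ref{low}. In Step 1, Theorem \ref{parametrix}.ii gives the bound $|t|^{-n\theta}\le|t|^{-2/p}$. In Step 2, we take $G(\mu)=b(|\mu|/\lambda)e^{it\mu^2}$ with $|t|\le T/\lambda$. By nonstationary phase, $\widehat G$ satisfies the same bounds for $|s|\ge16T$. The average over $t_0$ now produces a factor $\lambda/T$, which is compensated by the second estimate of Proposition \ref{LED}. Steps 3 and 4 are unchanged, since $(p_0,q_0)$ also satisfies the assumption.
\end{proof}

\begin{remark}
If $\ell=1$ and $m=0$, Theorem \ref{main} also holds for $p=2$. Indeed \eqref{decay} is then valid for all times. It yields $\|U\|_{L^2\to L^2L^q}\lesssim\lambda^{\sigma(2,q)}$, by Young's inequality if $(n-1)\theta\ne1$ and by the endpoint theorem of \cite{KT} otherwise. Corollary \ref{low} and Step 4 allow $p=2$.
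\end{remark}

\begin{remark}\label{flat}
On a product $\R_z\times S'$, Theorem \ref{main} fails whenever $\sigma<\frac1p$, in particular for $\sigma=\sigma(p,q)$ and $q$ close to $2$. Take $f=e^{i\lambda z}f_1(z)f_2(x')$, where $f_1$ and $f_2$ are fixed nonzero $L^2$ functions with bounded spectrum. On the spectral support of $f$ we have $D=-i\partial_z+O(\lambda^{-1})$. Thus $e^{itD}f$ differs from a translate of $f$ by $O(|t|/\lambda)$ in $L^2$. Its $L^q$ norm is therefore bounded from below for $|t|\le c\lambda$, and $\|e^{itD}f\|_{L^pL^q}\gtrsim\lambda^{1/p}$.
\end{remark}

\section{GWP results for the NLW equation}\label{GWP}

Consider now the Cauchy problem
\begin{equation}\label{NLW}
\begin{cases}
\;\partial_t^2u+D^2u=F(u)\,,\\
\;u(0)=f\,,\quad\partial_tu(0)=g\,,
\end{cases}
\end{equation}
where $F(0)=0$ and $|F(u)-F(v)|\lesssim(|u|+|v|)^{\gamma-1}|u-v|$. We assume that
$$\textstyle
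1<\gamma\le\gamma_{\mathrm{conf}}=1+\frac4{n-1}\,,
$$
and we set $q=\gamma+1$. Then $\sigma_\gamma=\sigma(q,q)=\frac{n+1}2(\frac12-\frac1q)\le\frac12$. We make no attempt to optimize the regularity of the data.

\begin{theorem}\label{small}
Let $\sigma_\gamma\le\sigma\le1-\sigma_\gamma$. For all sufficiently small data in $\cH^\sigma$, \eqref{NLW} has a unique solution $u\in L^{\gamma+1}(\R\times S)$. It depends continuously on the data, satisfies $(u,\partial_tu)\in C(\R;\cH^\sigma)$, and scatters in $\cH^\sigma$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{inhom} with all four exponents equal to $q$ and with $\tilde\sigma=\sigma_\gamma$. As $\sigma+\tilde\sigma-1\le0$, we have $L^{q'}\subset H_{q'}^{\sigma+\tilde\sigma-1}$. Let $\Phi(v)$ be the solution of \eqref{wave} with source $F(v)$. Since $\gamma q'=q$, we obtain, with norms taken in $L^q(\R\times S)$,
\begin{gather*}
\|\Phi(v)\|\le C\|(f,g)\|_{\cH^\sigma}+C\|v\|^\gamma,\\
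\|\Phi(v)-\Phi(\tilde v)\|\le C(\|v\|+\|\tilde v\|)^{\gamma-1}\|v-\tilde v\|\,.
\end{gather*}
Thus $\Phi$ is a contraction on a small ball, and its fixed point is a Lipschitz function of the data. The second inequality also holds on subintervals. Applied on successive intervals where two solutions have small norm, it proves uniqueness in $L^q(\R\times S)$, whatever the size of the data. The other statements follow from Theorem \ref{inhom}.
\end{proof}

For a defocusing nonlinearity, smallness can be removed. On real hyperbolic spaces, results of this kind were obtained with radial multipliers by Shen and Staffilani \cite{SS}, after \cite{IS}.

\begin{theorem}\label{large}
Let $F(u)=-|u|^{\gamma-1}u$. For all real data $(f,g)\in\cH^1$, \eqref{NLW} has a unique solution $u\in L^{\gamma+1}(\R\times S)$. It scatters in $\cH^{1/2}$ and satisfies
$$
\int_{\R\times S}|u|^{\gamma+1}\,dx\,dt\lesssim E=\tfrac12\|(f,g)\|_{\cH^1}^2+\tfrac1{\gamma+1}\|f\|_{\gamma+1}^{\gamma+1}\,.
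$$
\end{theorem}

\begin{proof}
Corollary \ref{low} and Sobolev's embedding give $\|f\|_q\lesssim\|Df\|_2$, so that $E$ is finite. Approximate $(f,g)$ in $\cH^1$ by real data $(f_j,g_j)$ in $C_c^\infty$. Let
$$
\phi_j(u)=\frac{|u|^{\gamma-1}u}{1+|u|^{\gamma-1}/j}\,,\qquad G_j(u)=\int_0^u\phi_j\,.
$$
The function $\phi_j$ is $C^1$ and globally Lipschitz. Hence the equation $\partial_t^2u+D^2u+\phi_j(u)=0$ has a global solution $u_j\in C(\R;H_2^2)\cap C^1(\R;H_2^1)$ with data $(f_j,g_j)$. Its energy $E_j=\frac12\|(u_j,\partial_tu_j)\|_{\cH^1}^2+\int G_j(u_j)\,dx$ is conserved, and $\limsup E_j\le E$.

Let $v=e^{\rho(a)}u_j$. By \eqref{identity} with $\Psi=0$ and $V=Z$, and by one more integration by parts in the nonlinear term,
$$
-\frac d{dt}\iint\partial_tv\,\partial_Zv=\iint\langle B_Z\nabla_\fn v,\nabla_\fn v\rangle+\rho(Z)\int_S\bigl\{u_j\phi_j(u_j)-2G_j(u_j)\bigr\}\,dx\,.
$$
Both integrands on the right are nonnegative, the second one because $\phi_j(u)/u$ increases with $|u|$. By \eqref{form}, $|\iint\partial_tv\,\partial_Zv|\le E_j$. Therefore
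\begin{equation}\label{nonlinear}
\int_{\R\times S}\bigl\{u_j\phi_j(u_j)-2G_j(u_j)\bigr\}\,dx\,dt\le\frac{2E_j}{\rho(Z)}\,.
\end{equation}

The sequence $u_j$ is bounded in $L^\infty L^q$ and in $H^1_{\mathrm{loc}}(\R\times S)$. A subsequence converges almost everywhere to some $u$. The integrand in \eqref{nonlinear} then tends to $\frac{\gamma-1}{\gamma+1}|u|^{\gamma+1}$, and Fatou's lemma gives the announced bound. Moreover $\phi_j(u_j)$ is bounded in $L^\infty L^{q'}$, hence converges to $|u|^{\gamma-1}u$ in $L^1_{\mathrm{loc}}$. By finite propagation speed, we may pass to the limit in Duhamel's formula tested against $C_c^\infty$ functions. Thus $u$ solves \eqref{NLW}, with $F(u)\in L^{q'}(\R\times S)$. As $\cH^1\subset\cH^{1/2}$, scattering follows from Theorem \ref{inhom}. Uniqueness was shown in the previous proof.
\end{proof}

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

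This appendix contains the proof of Theorem \ref{parametrix}. By homogeneity we may fix $y=e$. Let $r=d(\cdot,e)$ and $\Theta=\Theta(\cdot,e)$. Call a smooth function on $\{r\ge1\}$ \emph{tempered} if it has at most polynomial growth in $r$, as well as each of its covariant derivatives.

\medskip\noindent
\textbf{Lemma A.1.} \emph{The function $r$ is tempered. If $f$ is smooth on $\{r\ge1\}$ and $\partial_rf$ is tempered, then $f$ is tempered.}

\begin{proof}
Let $\mathcal U$ be the operator on $k$--tensors obtained by summing the actions of $\Hess r$ on the $k$ indices. It is symmetric and nonnegative. The curvature tensor and all its covariant derivatives are bounded, and so is $\Hess r$. For $k\ge3$, Leibniz's rule and the commutation of covariant derivatives give
$$
0=\tfrac12\nabla^k|\nabla r|^2=\nabla_{\partial_r}\nabla^kr+\mathcal U\,\nabla^kr+P_k\,.
$$
Here $P_k$ is a sum of contractions of curvature terms and of tensors $\nabla^ir$ with $1\le i<k$. Since $\mathcal U\ge0$, we get $\partial_r|\nabla^kr|\le|P_k|$. The first claim follows by induction, integrating from $r=1$. Similarly, for $k\ge1$,
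$$
\nabla^k(\partial_rf)=\nabla_{\partial_r}\nabla^kf+\mathcal U\,\nabla^kf+P_k'\,,
$$
where $P_k'$ is linear in the tensors $\nabla^if$, $1\le i<k$, with coefficients of polynomial growth. The second claim follows in the same way.
\end{proof}

We now recall Hadamard's construction \cite[\S\,17.4]{Ho}, \cite{Be}, which is global on a Hadamard manifold. For $t>0$, let $E_\nu(t,r)$ be the radial kernel on $\R^n$ of the Fourier multiplier
$$\textstyle
\bigl(-\frac1{2\mu}\partial_\mu\bigr)^\nu\,\frac{\sin t\mu}\mu\,,\qquad\mu=|\xi|\,,
$$
and let $E_\nu=0$ for $t<0$. For large $\nu$, $E_\nu$ is a multiple of $(t^2-r^2)_+^{\nu-\frac{n-1}2}$ when $t>0$. Define smooth functions $U_\nu=\Theta^{-1/2}W_\nu$ on $S$ by $W_0=1$ and
\begin{equation}\label{transport}
\partial_r(r^\nu W_\nu)=-r^{\nu-1}\,\Theta^{1/2}D^2U_{\nu-1}\,.
\end{equation}
Then, for every integer $J$,
\begin{equation}\label{hadamard}\textstyle
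(\partial_t^2+D^2)\sum_{\nu\le J}U_\nu E_\nu=\delta_{(0,e)}+(D^2U_J)\,E_J\,.
\end{equation}
Since $\partial_r\log\Theta=\Delta r-\frac{n-1}r$, Lemma A.1 shows that $\log\Theta$ is tempered. By \eqref{transport} and induction, so are all $W_\nu$. Hence
\begin{equation}\label{coeff}
|\nabla^kU_\nu|\lesssim(1+r)^C\,\Theta^{-1/2}\qquad\text{for all }k,\nu\,.
\end{equation}

Fix $J=4n$. The error term in \eqref{hadamard} is supported in $\{r\le t\}$. Its spatial derivatives up to order $2n$ are $O((1+t)^C\Theta^{-1/2})$. As $dx=\Theta\,r^{n-1}dr\,d\vartheta$ in polar coordinates, their $L^2$ norms are $O((1+t)^C)$. By Duhamel's formula and \eqref{sobolev}, the kernel of $\cos tD$ therefore differs from $\sum_{\nu\le J}U_\nu\,\partial_tE_\nu$ by a function which is $O((1+t)^C)$ in $L^\infty$. Consequently, if $G$ is an even Schwartz function, the kernel of $G(D)=\frac1\pi\int_0^\infty\widehat G(s)\cos(sD)\,ds$ is
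\begin{equation}\label{expansion}
\sum_{\nu\le J}U_\nu(x)\,k_\nu(r)+O\Bigl(\int_\R|\widehat G(s)|\,(1+|s|)^C\,ds\Bigr)\,,
\end{equation}
where $k_\nu$ is the Euclidean kernel of the multiplier $(-\frac1{2\mu}\partial_\mu)^\nu G$. By \eqref{coeff} and Lemma \ref{volume}, we have $|U_\nu|\lesssim(1+r)^{-K}$ for every $K$.

\begin{proof}[Proof of Theorem \ref{parametrix}.i]
Take $G(\mu)=b(|\mu|/\lambda)e^{it|\mu|}$, with $|t|\le\lambda$. Then $(-\frac1{2\mu}\partial_\mu)^\nu G$ has the same form, with an amplitude whose derivatives are uniformly bounded. The classical stationary phase estimate gives
$$
|k_\nu(r)|\lesssim\lambda^n(1+\lambda|t|)^{-\frac{n-1}2}\bigl(1+\bigl|r-|t|\bigr|\bigr)^{-K}.
$$
Hence the sum in \eqref{expansion} satisfies \eqref{decay}. The remainder is $O((1+|t|)^C)$, while the right hand side of \eqref{decay} is $\gtrsim\lambda^{\frac{n+1}2}(1+|t|)^{-K-\frac{n-1}2}$. This is enough when $|t|\le\lambda^\delta$ and $\delta$ is small.
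\end{proof}

\begin{proof}[Proof of Theorem \ref{parametrix}.ii]
Take $G(\mu)=b(|\mu|/\lambda)e^{it\mu^2}$, with $|t|\le\lambda^{\delta-1}$. Each $k_\nu$ is the convolution of the Euclidean Schr\"odinger kernel with a function of bounded $L^1$ norm. Hence the sum in \eqref{expansion} is $O(|t|^{-n/2})$. Moreover $\|\widehat G\|_{L^2}\lesssim\lambda^{1/2}$, and $\widehat G(s)=O((\lambda|s|)^{-K'})$ for $|s|\ge16\lambda^\delta$ and every $K'$. By Cauchy--Schwarz, the remainder is $O(\lambda^{\frac12+(C+1)\delta})$. Since $n\ge2$, this is $\lesssim\lambda^{(1-\delta)n/2}\le|t|^{-n/2}$ if $\delta$ is small.
\end{proof}

\begin{thebibliography}{AMPVZ}

\bibitem[AMPVZ]{AMPVZ} J.-Ph. Anker, S. Meda, V. Pierfelice, M. Vallarino, H.-W. Zhang, \emph{Schr\"odinger equation on noncompact symmetric spaces}, arXiv:2104.00265.

\bibitem[AP1]{AP1} J.-Ph. Anker, V. Pierfelice, \emph{Nonlinear Schr\"odinger equation on real hyperbolic spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

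\bibitem[AP2]{AP2} J.-Ph. Anker, V. Pierfelice, \emph{Wave and Klein--Gordon equations on hyperbolic spaces}, Anal. PDE 7 (2014).

\bibitem[APV1]{APV1} J.-Ph. Anker, V. Pierfelice, M. Vallarino, \emph{The wave equation on hyperbolic spaces}, J. Differential Equations 252 (2012).

\bibitem[APV2]{APV2} J.-Ph. Anker, V. Pierfelice, M. Vallarino, \emph{The wave equation on Damek--Ricci spaces}, arXiv:1012.0689.

\bibitem[AZ]{AZ} J.-Ph. Anker, H.-W. Zhang, \emph{Wave equation on general noncompact symmetric spaces}, arXiv:2010.08467.

\bibitem[AW]{AW} R. Azencott, E. N. Wilson, \emph{Homogeneous manifolds with negative curvature I}, Trans. Amer. Math. Soc. 215 (1976).

\bibitem[BMP]{BMP} W. Ballmann, M. Mukherjee, P. Polymerakis, \emph{On the spectrum of certain Hadamard manifolds}, SIGMA 19 (2023), 050.

\bibitem[Be]{Be} P. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977).

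\bibitem[BGH]{BGH} N. Burq, C. Guillarmou, A. Hassell, \emph{Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics}, Geom. Funct. Anal. 20 (2010).

\bibitem[CK]{CK} M. Christ, A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).

\bibitem[DR]{DR} M. Dafermos, I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific (2010).

\bibitem[DW]{DW} W. Dai, C. Wang, \emph{Strichartz estimates for Klein--Gordon equations on asymptotically hyperbolic manifolds with applications}, arXiv:2610.11827.

\bibitem[GLS]{GLS} V. Georgiev, H. Lindblad, C. D. Sogge, \emph{Weighted Strichartz estimates and global existence for semilinear wave equations}, Amer. J. Math. 119 (1997).

\bibitem[GV]{GV} J. Ginibre, G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995).

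\bibitem[He]{He} E. Heintze, \emph{On homogeneous manifolds of negative curvature}, Math. Ann. 211 (1974).

\bibitem[Ho]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer (1985).

\bibitem[HSTZ]{HSTZ} X. Huang, C. D. Sogge, Z. Tao, Z. Zhang, \emph{Lossless Strichartz and spectral projection estimates on unbounded manifolds}, arXiv:2504.07238.

\bibitem[IS]{IS} A. D. Ionescu, G. Staffilani, \emph{Semilinear Schr\"odinger flows on hyperbolic spaces: scattering in $H^1$}, Math. Ann. 345 (2009).

\bibitem[KT]{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem[KS]{KS} Y. Kuznetsova, Z. Song, \emph{Shifted wave equation on noncompact symmetric spaces}, arXiv:2504.21479.

\bibitem[RS]{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical physics IV}, Academic Press (1978).

\bibitem[SS]{SS} R. Shen, G. Staffilani, \emph{A semi-linear shifted wave equation on the hyperbolic spaces with application on a quintic wave equation on $\R^2$}, arXiv:1402.3879.

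\bibitem[Si]{Si} T. Sideris, \emph{Nonexistence of global solutions to semilinear wave equations in high dimensions}, J. Differential Equations 52 (1984).

\bibitem[SSW]{SSW} Y. Sire, C. D. Sogge, C. Wang, \emph{The Strauss conjecture on negatively curved backgrounds}, arXiv:1811.11608.

\bibitem[SSWZ]{SSWZ} Y. Sire, C. D. Sogge, C. Wang, J. Zhang, \emph{Strichartz estimates and Strauss conjecture on non-trapping asymptotically hyperbolic manifolds}, arXiv:1910.02510.

\bibitem[St]{St} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Studies 63, Princeton (1970).

\bibitem[Ta]{Ta} D. Tataru, \emph{Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[Wo]{Wo} T. H. Wolter, \emph{Geometry of homogeneous Hadamard manifolds}, Internat. J. Math. 2 (1991).

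\bibitem[Xa]{Xa} F. Xavier, \emph{Convexity and absolute continuity of the Laplace--Beltrami operator}, Math. Ann. 282 (1988).

\end{thebibliography}

\end{document}
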